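\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tan}{Tan}

\title{Curvature measures and soap bubbles beyond positive reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the soap bubble theorem for curvature measures without assuming positive reach, in normed spaces, in hyperbolic space and in the hemisphere. The sets considered are the compact WDC sets of Pokorn\'y and Rataj. Under the usual sign condition on the intermediate curvature measures, we show that if a curvature measure of such a set is proportional to its area measure, then the interior of the set is a finite union of equal balls. The same holds for non-negative linear combinations of curvature measures. This carries the theorem of Hug and Santilli to a larger class of sets and to the curved spaces they asked about.

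The main step is a comparison theorem: a WDC set with non-negative mean curvature measure is mean convex in the barrier sense. It yields a Heintze--Karcher inequality for these sets. We also show, for every order, that the known bound on the size of a removable singular set is optimal.
\end{abstract}

\paragraph{\small MSC-classes 2020.}{\small 53C65, 53C42, 49Q15, 52A55.}
\paragraph{\small Keywords.}{\small Curvature measures, normal cycle, WDC sets, space forms, Wulff shapes, removable singularities.}

\tableofcontents

\section{Introduction}

A closed hypersurface embedded in Euclidean space is a sphere as soon as one of its mean curvature functions is constant. This is due to Alexandrov \cite{Al} for the mean curvature, and to Ros and Korevaar \cite{Ros,Kor} for the higher orders. Montiel and Ros \cite{MR} treated hyperbolic space and the hemisphere, and He, Li, Ma and Ge \cite{HLMG} treated normed spaces. Results of this kind are called \emph{soap bubble theorems}. Their hypothesis says that two curvature measures of the enclosed domain are proportional. In this form it also makes sense for singular sets.

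Schneider \cite{Schn} solved the resulting problem for Euclidean convex bodies. Kohlmann \cite{Ko2} allowed linear combinations of curvature measures, and Hug \cite{Hug} allowed other norms. Hug and Santilli \cite{HS} then passed from convex bodies to sets of positive reach in normed spaces, under a sign condition on the intermediate curvature measures. They propose the extension to curved ambient spaces as a problem, and note that Kohlmann's work on convex bodies in space forms \cite{Ko1} does not cover the mean curvature measure. They also ask whether their theorem on removable singularities is sharp for the orders $1<k<n$.

Curvature measures exist for many sets whose reach is zero. Pokorn\'y and Rataj \cite{PR} constructed them for \emph{WDC sets}, the weakly regular sublevel sets of differences of convex functions. Fu, Pokorn\'y and Rataj \cite{FPR} proved the kinematic formulas for this class. It contains the sets of positive reach, their finite unions in general position, and the domains bounded by graphs of differences of convex functions. We prove the soap bubble theorem for this class, in flat and in curved spaces.

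Let $n\ge2$. The ambient space $M$ is one of the following:
\begin{itemize}
\item[(I)] $\R^{n+1}$ with a smooth uniformly convex norm $\phi$;
\item[(II)] the hyperbolic space or the open hemisphere of dimension $n+1$.
\end{itemize}
A \emph{ball} is an open rescaled and translated Wulff shape in case (I), and a relatively compact open geodesic ball in case (II). The principal curvatures of its boundary all equal one number, which we call the \emph{curvature} of the ball. We write $H_j$ for the normalized $j$-th mean curvature. The generalized curvature measure of a set $C$ that corresponds to $H_j$ is denoted by $\Theta_{n-j}(C,\cdot)$. It is a signed measure on the unit sphere bundle, and $\cC_{n-j}(C,\cdot)$ is its image in $M$. The definitions are in Section 2.

\begin{theorem}[cf.\ Corollary \ref{cor:single}]\label{thm:1}
Let $C\subset M$ be a compact WDC set of positive volume and let $1\le k\le n$. Suppose that $\Theta_{n-j}(C,\cdot)\ge0$ for $j=1,\dots,k-1$, and that
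\[
\Theta_{n-k}(C,\cdot)=\lambda\,\Theta_n(C,\cdot)\qquad\text{for some }\lambda\in\R .
\]
Then $\lambda>0$, and $\Int C$ is a finite union of balls of curvature $\lambda^{1/k}$ with disjoint closures.
\end{theorem}

If the sign condition includes the order $k$, a relation between the measures on $M$ suffices, and it may involve several orders.

\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:2}
Let $C\subset M$ be a compact WDC set of positive volume with $\Theta_{n-j}(C,\cdot)\ge0$ for $j=1,\dots,k$. If
\[
\cC_n(C,\cdot)=\sum_{j=1}^k a_j\,\cC_{n-j}(C,\cdot)\qquad\text{with }a_1,\dots,a_k\ge0,
\]
then $\Int C$ is a finite union of equal balls with disjoint closures.
\end{theorem}

The sign condition holds for every convex body. So Theorem \ref{thm:2} settles the problem for convex bodies in space forms, for all orders and all such combinations.

The last result concerns the size of the singular set.

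\begin{theorem}[cf.\ Corollary \ref{cor:rem} and Theorem \ref{thm:ex}]\label{thm:3}
Let $C\subset M$ be a compact WDC set of positive volume which is a $C^2$ domain outside a closed set $Z$. Suppose that $H_1,\dots,H_{k-1}\ge0$ and that $H_k$ is constant on $\partial C\setminus Z$. If $\Hm^{n-k}(Z)=0$, then $\Int C$ is a finite union of equal balls.

For every $1<k<n$ this fails if $Z$ is allowed to be a round $(n-k)$-sphere, even for Euclidean sets of positive reach.
\end{theorem}

Examples for $k=1$ and $k=n$ are recorded in \cite{HS}, so the bound is sharp for every order.

As in \cite{MR,HS}, the proof plays Minkowski formulae against a Heintze--Karcher inequality. The formulae are statements about the normal cycle. The inequality is a statement about the points where a ball touches $\partial C$ from inside. For sets of positive reach the two are linked by a lower bound on the curvatures. A WDC set has no such bound, its normal cycle has multiplicities of both signs, and several sheets of its boundary may accumulate at a touching point. In particular, one has to rule out that many interior balls touch at concave singularities which the mean curvature measure does not detect.

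Theorem \ref{thm:barrier} provides the link. We look at $\partial C$ from inside along a generic direction and keep only the first sheet that is hit. Away from a silhouette of finite $\Hm^{n-1}$ measure, the cycle property gives a differential inequality for this sheet. Along the silhouette, the sign of the flux is determined by planar sections of $C$. Height functions of the extreme sheet were used by Sch\"atzle \cite{Scha} for varifolds with $L^p$ mean curvature. Here the mean curvature is only a measure.

We mention the closest further results. For $k=1$, Theorem \ref{thm:1} overlaps with the theorems on sets of finite perimeter in \cite{DM,DKS,MS}. For higher orders, Santilli and Valentini \cite{SV} treat Euclidean $W^{2,n}$ hypersurfaces, and Zhang \cite{Zh} treats modified curvature measures of horospherically convex bodies. The weighted inequality in Theorem \ref{thm:HK} is Brendle's \cite{Br} for smooth domains; see \cite{MS} for a viscosity version and \cite{Li} for an immersed one. We keep the sign condition of \cite{HS}. In contrast to that paper, we assume that $C$ is compact and that the norm is smooth. The warped products of \cite{Br} are not considered.

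\section{Preliminaries}

\subsection{Notation and basic facts}

Let $\nu$ be the outer unit normal of a $C^2$ domain. In case (I) put $\eta=\nabla\phi(\nu)$, $V=1$ and $X(x)=x$. In case (II) put $\eta=\nu$ and $\phi(\nu)=1$, and let $r$ be the distance from a base point, which for the hemisphere is its pole. Then put $V=\cosh r$, $X=\sinh r\,\partial_r$ in hyperbolic space and $V=\cos r$, $X=\sin r\,\partial_r$ in the hemisphere. In all cases $V>0$ and $\Div X=(n+1)V$.

The shape operator is $A=D\nu$. The principal curvatures $\kappa_1,\dots,\kappa_n$ are the eigenvalues of $D\eta$, and $H_j=\sigma_j(\kappa_1,\dots,\kappa_n)/\binom nj$, where $\sigma_j$ is the elementary symmetric function. Every smooth compact domain $E$ satisfies the Minkowski formulae \cite{MR,HLMG}
\begin{equation}\label{eq:minks}
\int_{\partial E}V\phi(\nu)H_{j-1}\,d\Hm^n=\int_{\partial E}\langle X,\nu\rangle H_j\,d\Hm^n\qquad(1\le j\le n).
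\end{equation}
If $H_1,\dots,H_k\ge0$, Maclaurin's inequalities \cite[Lemma 2.2]{HS} give
\begin{equation}\label{eq:mac}
H_j\le H_1H_{j-1}\le H_1^j\qquad(1\le j\le k).
\end{equation}

In case (II) we identify $M$ with an open subset of $\R^{n+1}$ by a conformal chart. If the metric is $e^{2\varrho}|dx|^2$, then a Euclidean shape operator $A$ becomes $e^{-\varrho}(A+\partial_\nu\varrho\,I)$. The projection from the sphere bundle to $M$ is $\pi$. The reduced boundary of $C$ is $\partial^*C$, and $\nu_C$ is its outer normal.

\subsection{WDC sets and normal cycles}

A function is \emph{DC} if it is locally a difference of convex functions. A compact set $C\subset\R^{n+1}$ is \emph{WDC} if $C=\{f=0\}$ for a DC function $f\ge0$ with the following property: for some $\varepsilon>0$,
\[
|\xi|\ge\varepsilon\quad\text{for all }\xi\in\partial f(x)\text{ and all }x\notin C\text{ close to }C.
\]
Here $\partial f$ is the Clarke differential. Such an $f$ is called an \emph{aura}, and we only consider it near $C$. The notion is invariant under diffeomorphisms, so it makes sense in $M$.

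Let $\cN$ be the compact set of all limits of pairs $(x_i,\xi_i/|\xi_i|)$ with $x_i\notin C$, $x_i\to x\in C$ and $\xi_i\in\partial f(x_i)$. We use three known results.

\begin{itemize}
\item[(W1)] $\Hm^n(\cN)<\infty$ \cite[Section 3]{FPR}.

\item[(W2)] \cite{PR,FPR} Let $f_i\to f$ locally uniformly, where the $f_i$ are differences of smooth convex functions with locally bounded Lipschitz constants. Then the graphs of $\nabla f_i$ have locally bounded mass, with a bound depending only on these constants. They converge to an integral cycle $\DD(f)$, which depends locally on $f$. The \emph{normal cycle} $N(C)$ is the image of $\partial(\DD(f)\res\{f=0\})=-\partial(\DD(f)\res\{f>0\})$ under $(x,\xi)\mapsto(x,\xi/|\xi|)$. It is an integral Legendrian $n$-cycle supported in $\cN$. It depends locally on $C$, not on $f$, and it commutes with diffeomorphisms.

\item[(W3)] (\cite{PRZ}, as stated in \cite[Section 3]{PZ}) Let $D\subset\R^2$ be WDC and $x\in\partial D$. In a small disc around $x$, one of three cases occurs. Either $D=\{x\}$; or $D$ is the closed region between two DC arcs that leave $x$ with the same tangent; or the complement of $D$ is a finite disjoint union of open sectors. Each sector is, in suitable orthonormal coordinates, the strict epigraph of a DC function whose graph passes through $x$.
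\end{itemize}

Let $f_i$ be the mollifications of $f$. If $x_i\to x$, every limit point of $\nabla f_i(x_i)$ lies in $\partial f(x)$. So for small $t$ and large $i$, the sets $\{f_i\le s\}$ with $t\le s\le2t$ are smooth domains whose normals are close to $\cN$. For every smooth $n$-form $\beta$ on the sphere bundle,
\begin{equation}\label{eq:limit}
N(C)(\beta)=\lim_{t\downarrow0}\,\lim_{i\to\infty}\frac1t\int_t^{2t}N(\{f_i\le s\})(\beta)\,ds .
\end{equation}
Indeed, let $\tilde\beta$ be the pull-back of $\beta$ under normalization, cut off near $\xi=0$. Let $\chi_t$ be the continuous piecewise linear function that equals $1$ below $t$ and $0$ above $2t$. By Stokes' theorem, the average in \eqref{eq:limit} is the integral of $\chi_t(f_i)\,d\tilde\beta$ over the graph of $\nabla f_i$. Now apply (W2). The argument works for any sequence as in (W2) whose gradients stay uniformly away from $0$ on these level sets, and it bounds the averages uniformly.

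It follows from \eqref{eq:limit} that $\pi_\#N(C)$ is the boundary of the current of integration over $C$. In particular, $C$ has finite perimeter.

\begin{Lemma}\label{lem:density}
The complement of $C$ has positive lower density at every point of $\partial C$. In particular, $\partial C$ has volume zero.
\end{Lemma}

\begin{proof}
Let $x\in\partial C$, let $r$ be small, and pick $x'\notin C$ with $|x'-x|<r$. Let $y$ maximize $f(y)-\frac\varepsilon2|y-x'|$ on $\{|y-x'|\le r\}$. Then $f(y)>0$. If $|y-x'|<r$, then $\partial f(y)$ contains a vector of length at most $\varepsilon/2$, which is impossible. Hence $f(y)\ge\varepsilon r/2$. As $f$ is Lipschitz, a Euclidean ball around $y$ with radius comparable to $r$ misses $C$.
\end{proof}

\begin{Lemma}\label{lem:graph}
Let $x\in\partial C$ and let $\omega$ be a unit vector. Suppose that $x-s\omega\in C$ for small $s>0$, and that $\nu\cdot\omega\ne0$ for all $(x,\nu)\in\cN$. Then, near $x$, the set $C$ is the hypograph in direction $\omega$ of a Lipschitz function, and $\nu\cdot\omega>0$ on $\cN$.
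\end{Lemma}

\begin{proof}
By compactness there are $a>0$ and a Euclidean ball $B$ around $x$ such that $|\xi\cdot\omega|\ge a$ whenever $\xi\in\partial f(y)$ and $y\in B\setminus C$. Since $\partial f$ is upper semicontinuous with convex values, $B\setminus C$ splits into two open sets $O_\pm$ according to the sign of $\xi\cdot\omega$.

Let $K$ be a narrow circular cone around $\omega$. On $O_\pm$ the function $f$ increases at rate at least $a/2$ in the unit directions of $\pm K$. So a segment in $B$ that starts in $O_\pm$ and has such a direction stays in $O_\pm$. If $O_-$ accumulated at $x$, we would get $f(x-s\omega)\ge as/2$, contrary to the hypothesis. Thus, near $x$, the complement of $C$ is $O_+$ and is stable under translation by $K$. Both claims follow.
\end{proof}

\subsection{Curvature measures}

For $0\le j\le n$ let $\vartheta_j$ be the usual smooth $n$-form on the sphere bundle whose pull-back by the normal of any $C^2$ domain is $\phi(\nu)H_j\,d\Hm^n$. We set
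\[
\Theta_{n-j}(C,\cdot)=N(C)\res\vartheta_j,\qquad \cC_{n-j}(C,\cdot)=\pi_\#\Theta_{n-j}(C,\cdot).
\]
For sets of positive reach these are the measures of \cite{HS}, up to positive constants and the substitution $\eta=\nabla\phi(\nu)$. By \eqref{eq:limit}, $\Theta_n(C,\cdot)\ge0$.

Let $R$ be the rectifiable carrier of $N(C)$. After discarding a null set, each tangent plane of $R$ is spanned by $n$ vectors $(\tau_i,\alpha_i\tau_i)$. Here $\tau_1,\dots,\tau_n$ is an orthonormal basis of $\nu^\perp$ and $\alpha_i\in(-\infty,\infty]$, and the vector is read as $(0,\tau_i)$ if $\alpha_i=\infty$; see \cite[Chapter 9]{RZ}. Let $R_d\subset R$ be the set where exactly $d$ of the $\alpha_i$ are infinite.

On $R_0$ the tangent plane is the graph of a symmetric operator $A$, which defines $\kappa_i$ and $H_j$. We orient it so that $\pi$ preserves the boundary orientation given by $\nu$. The other planes are oriented as limits of such graphs, with the $\alpha_i$ tending to $+\infty$. Let $m$ be the multiplicity of $N(C)$ for these orientations. The sets $R_d$ and the function $m$ are the same for the metric of $M$ and for the Euclidean metric of a conformal chart.

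Let $\mathfrak a$ be the measure $\Hm^n\res R_0$ weighted by the Jacobian of $\pi$. Since $H_j$ is a linear combination of $j\times j$ minors of $A$, passing to the limit from graphs gives:
\begin{itemize}
\item on $R_0$, $\ \Theta_{n-j}(C,\cdot)=m\,\phi(\nu)H_j\,\mathfrak a$; in particular $m>0$ there;
\item on $R_1$, $\ \Theta_{n-1}(C,\cdot)$ has the sign of $m$;
\item on $R_d$, $\ \Theta_{n-j}(C,\cdot)=0$ if $d>j$.
\end{itemize}

\begin{Lemma}\label{lem:regular}
The set $\pi(R\setminus R_0)$ is $\Hm^n$-null. For $\Hm^n$ a.e.\ $x$, the fibre of $R_0$ over $x$ is contained in a pair $\{\nu,-\nu\}$. If both points occur, then $A(x,-\nu)=-A(x,\nu)$. Moreover, $m(x,\nu)-m(x,-\nu)$ equals $1$ if $x\in\partial^*C$ and $\nu=\nu_C(x)$, and equals $0$ if $x\notin\partial^*C$.
\end{Lemma}

\begin{proof}
The first claim is the area formula. Up to a null set, $R_0$ is a countable union of graphs of Lipschitz maps $\nu_l$, defined on subsets $E_l$ of $C^1$ hypersurfaces. By the Legendrian property $\nu_l$ is normal to $E_l$. Almost everywhere on $E_l\cap E_{l'}$ the tangent planes agree. So there $\nu_l=\pm\nu_{l'}$, and the approximate differentials agree up to the same sign. The last claim expresses that $\pi_\#N(C)$ is the boundary of $C$.
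\end{proof}

In particular $(x,\nu_C(x))\in R_0$ for $\Hm^n$ a.e.\ $x\in\partial^*C$. This defines $A$, $\kappa_i$ and $H_j$ almost everywhere on $\partial^*C$.

\section{Mean convexity in the barrier sense}

\subsection{Planar sections}

In this subsection $C\subset\R^{n+1}$ is a compact WDC set and the metric is Euclidean. A two-dimensional affine plane $P$ is \emph{transversal} if no $(x,\nu)\in\cN$ has $x\in P$ and $\nu\perp P$. Then $f|_P$ is an aura for $C\cap P$.

Almost every plane is transversal. Indeed, by (W1) the other planes form a set of finite $\Hm^{n+2(n-2)}$ measure in a manifold of dimension $3(n-1)$.

A boundary point $x$ of $C\cap P$ in $P$ is \emph{reflex} if the tangent cone $\Tan(P\setminus C,x)$ lies in a convex cone of angle less than $\pi$.

\begin{Lemma}\label{lem:reflex}
If $m\ge0$ almost everywhere on $R_1$, then for almost every plane $P$ the set $C\cap P$ has no reflex point.
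\end{Lemma}

\begin{proof}
For a transversal plane $P$, let $k_P$ be the curvature measure of $C\cap P$ on $P$. It is the image under $\pi$ of $N(C\cap P)\res d\theta$, where $\theta$ is the angle of the normal.

We first show that $k_P(\{x\})<0$ at a reflex point $x$. Only the third case of (W3) can occur at $x$. So near $x$ the complement consists of disjoint sectors $O_l=\{v_l>h_l(u_l)\}$, each with opening angle $\beta_l<\pi$. The function $\sum_l(v_l-h_l(u_l))_+$ is an aura near $x$, and its summands are positive on disjoint open sets. By (W2), near $x$ the cycle $N(C\cap P)$ is the sum of the normal cycles of the hypographs $P\setminus O_l$. Therefore $k_P(\{x\})=\sum_l(\beta_l-\pi)<0$.

It remains to show that $k_P$ has no negative atom for almost every $P$. Fix a linear plane $L$ such that $P_y=y+L$ is transversal for almost every $y\in L^\perp$. The set $Y$ of these $y$ is open. For $\nu\not\perp L$, let $\theta$ be the angle of the projection of $\nu$ to $L$, and let $\tau$ be a unit vector in $L\cap\nu^\perp$. Let $\gamma=\pm\,d\theta\wedge dy$, where $dy$ is the volume form of $L^\perp$.

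Let $\psi\in C_c^\infty(Y+L)$, and let $E$ be a smooth domain that is transversal to the planes $P_y$ on the support of $\psi$. With the right sign in $\gamma$, Meusnier's formula and the coarea formula give
\[
\int_{L^\perp}N(E\cap P_y)(\psi\,d\theta)\,dy=\int_{\partial E}\psi\,A(\tau,\tau)\,d\Hm^n=N(E)(\psi\gamma).
\]
Apply this to the domains in \eqref{eq:limit}. On the support of $\psi$ the transversality is uniform. So \eqref{eq:limit} also holds in each plane $P_y$, for the sequence $f_i|_{P_y}$, with bounds independent of $y$. Dominated convergence yields
\[
\int_{L^\perp}k_{P_y}(\psi)\,dy=N(C)(\psi\gamma).
\]

On $R_0$ the measure $N(C)\res\gamma$ equals $mA(\tau,\tau)\,\mathfrak a$. By passage to the limit, it is $m$ times a non-negative measure on $R_1$, and it vanishes on $R_d$ for $d\ge2$. Hence, for $\psi\ge0$,
\[
\int_{L^\perp}k_{P_y}(\psi)\,dy\ge-\int\psi\,d\mu,\qquad \mu=\pi_\#\big(m|A|\,\mathfrak a\res\{\nu\not\perp L\}\big).
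\]
The measure $\mu$ is finite. By the coarea formula, $\mu=\int\mu_y\,dy$ with measures $\mu_y\ll\Hm^1$ on $P_y$. Now multiply $\psi$ by arbitrary non-negative test functions of $y$, and let $\psi$ run through a countable dense family. We obtain $k_{P_y}\ge-\mu_y$ for almost every $y$. Since $\mu_y$ has no atoms, the proof is complete.
\end{proof}

\subsection{The comparison theorem}

\begin{Theorem}\label{thm:barrier}
Let $C\subset M$ be a compact WDC set and let $\Lambda\in\R$. Suppose that $m\ge0$ almost everywhere on $R_1$, and that $H_1\ge\Lambda$ almost everywhere on $\partial^*C$. Let $U\subset\Int C$ be an open set that is a $C^2$ domain near a point $x_0\in\partial U\cap\partial C$. Then $H_1(\partial U,x_0)\ge\Lambda$.
\end{Theorem}

Both hypotheses hold with $\Lambda=0$ if $\Theta_{n-1}(C,\cdot)\ge0$.

\begin{proof}
Suppose the conclusion fails, and take $x_0=0$. In case (II) choose the conformal chart so that $\varrho(0)=0$ and $D\varrho(0)=0$, and pass to Euclidean curvatures. After lowering $\Lambda$ slightly, we are then in case (I), with $H_1\ge\Lambda$ almost everywhere on $\partial^*C$ near $0$ and $H_1(\partial U,0)<\Lambda$. We will construct a compactly supported vector field whose divergence is a non-zero non-negative measure.

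\medskip\noindent\emph{Step 1: the first sheet.} A set of diameter $d$ in the sphere bundle meets $\{\nu\cdot\omega=0\}$ for a set of unit vectors $\omega$ of measure $O(d)$. By (W1) and Fatou's lemma,
\[
\Hm^{n-1}(\cN\cap\{\nu\cdot\omega=0\})<\infty\qquad\text{for almost every }\omega.
\]
Choose such an $\omega$ close to the outer normal of $U$ at $0$. By Lemma \ref{lem:reflex} we can also arrange the following. There is a countable dense set $\mathcal E$ of unit vectors in $\omega^\perp$ such that, for $e\in\mathcal E$, almost every plane parallel to $e$ and $\omega$ is transversal and has no reflex point.

Use coordinates $(y,z)\in\omega^\perp\times\R$, and write $\xi=(\xi',\xi_z)$ for vectors. Let $\Gamma\subset\omega^\perp$ be the projection of $\cN\cap\{\nu_z=0\}$. It is compact, and $\Hm^{n-1}(\Gamma)<\infty$.

Choose a small cylinder $\{|y|\le\delta,\ |z|\le\delta'\}$ in which $U=\{z<\psi_0(y)\}$, with $|\psi_0|<\delta'/2$. Put $\psi=\psi_0-a|y|^2$. We take $a>0$ and the cylinder so small that the mean curvature $H_1^\psi$ of the graph of $\psi$ is less than $\Lambda$. Define
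\[
w(y)=\min\{z\in[-\delta',\delta']:(y,z)\in\partial C\},
\]
with $w(y)=\infty$ if there is no such $z$. The function $w$ is lower semicontinuous, and $w\ge\psi_0$. Points of the cylinder below its graph lie in $\Int C$.

For small $h>0$, the function
\[
u=(\psi+h-w)_+
\]
is bounded and has compact support in $\{|y|<\delta\}$. It is positive on a set of positive measure, because the complement of $C$ is open and accumulates at $0$.

Let $O=\{y\notin\Gamma:w(y)<\psi(y)+2h\}$. Lemma \ref{lem:graph} applies at $(y,w(y))$ for every $y\in O$. So $O$ is open, $w$ is locally Lipschitz on $O$, and near its graph $C$ is the hypograph of $w$. Also $\nu_z>0$ on the part of $\cN$ over this graph. Near a point outside $O\cup\Gamma$ we have $u=0$.

Let $q(y)$ and $q_0(y)$ be the upward unit normals of the graphs of $w$ and $\psi$. With $G=\nabla\phi$, define
\[
Y=u\,\big(G'(q)-G'(q_0)\big)\ \text{ on }O,\qquad Y=0\ \text{ elsewhere.}
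\]

\medskip\noindent\emph{Step 2: the divergence outside $\Gamma$.} Let $T$ be the part of $N(C)$ over the graph of $w|_O$. By Lemma \ref{lem:regular}, its part in $R_0$ is the graph of $q$ with multiplicity one.

Let $\widehat{dy}_i$ be the $(n-1)$-form with $dy_i\wedge\widehat{dy}_i=dy$. For $\chi\in C_c^\infty(O)$ and a smooth function $g$ on the sphere, apply $\partial T=0$ to $\chi(y)g(\nu)\widehat{dy}_i$. This gives
\begin{equation}\label{eq:cycle}
-\int_O g(q)\,\partial_i\chi\,dy=T\big(\chi\,dg\wedge\widehat{dy}_i\big).
\end{equation}
Hence $q$ and $G(q)$ have finite total variation on $O$.

On the normal bundle of a smooth graph, $\sum_{i\le n}dG_i\wedge\widehat{dy}_i$ coincides with $n\nu_z\phi(\nu)^{-1}\vartheta_1$. By continuity the same holds on all tangent planes of $T$. The contribution of $R_1$ to \eqref{eq:cycle} is therefore non-negative, and $R_d$ does not contribute for $d\ge2$. So, as measures on $O$,
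\[
\Div G'(q)\ge n\Lambda,\qquad\text{while}\qquad\Div G'(q_0)=nH_1^\psi .
\]
On $\{u>0\}$ we have $(\nabla u,0)=(-\nabla w,1)-(-\nabla\psi,1)$. Since $G$ is monotone and homogeneous of degree zero, $\nabla u\cdot(G'(q)-G'(q_0))\ge0$. The product rule now gives
\begin{equation}\label{eq:offGamma}
\Div Y\ge n(\Lambda-H_1^\psi)\,u\qquad\text{on }\omega^\perp\setminus\Gamma .
\end{equation}

The integral $\int_O|\nabla w|$ is bounded by the perimeter of $C$. So the bounded map $W=(u,uq,Y)$, extended by zero, has finite variation outside $\Gamma$. As $\Gamma$ is closed with finite $\Hm^{n-1}$ measure, $W\in BV(\omega^\perp)$; see \cite[Theorem 3.9 and Proposition 4.4]{AFP}. On $\Gamma$ the derivative of $W$ has only a jump part. Let $J$ be the jump set of $W$, with unit normal $p$ and traces $W^\pm$. Then
\begin{equation}\label{eq:onGamma}
(\Div Y)\res\Gamma=(Y^+-Y^-)\cdot p\ \Hm^{n-1}\res(J\cap\Gamma).
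\end{equation}

\medskip\noindent\emph{Step 3: the traces on $\Gamma$.} Almost every line in a given direction meets $\Gamma$ in a finite set. Combine this with the slicing theory of $BV$ functions \cite[Theorem 3.108]{AFP}. For $\Hm^{n-1}$ a.e.\ $y\in J\cap\Gamma$ and every $e\in\mathcal E$ with $e\cdot p>0$, we obtain:
\begin{itemize}
\item the line $y+\R e$ meets $\Gamma$ in a finite set;
\item the plane $P=(y+\R e)\times\R$ is transversal and has no reflex point;
\item $W^-$ and $W^+$ are the essential left and right limits of $W$ at $y$ along the line;
\item at almost every point of the line in $O$, the slope of $w$ is $-q\cdot e/q_z$, and $q$ is a normal in $\cN$.
\end{itemize}

Suppose $u^\pm>0$. Then, on the corresponding side of $y$, the function $w$ is locally Lipschitz along the line. Its graph tends to a point $x^\pm$ over $y$, and $q$ has an essential limit $q^\pm$ that does not depend on $e$. We have $(x^\pm,q^\pm)\in\cN$, so $q^\pm\not\perp P$. Thus the graph has a one-sided tangent at $x^\pm$, with slope
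\[
\ell^\pm=-\,q^\pm\cdot e/q_z^\pm\in[-\infty,\infty].
\]
The point $x^\pm$ is a boundary point of $C\cap P$, and inside the cylinder $P\setminus C$ lies above the graph of $w$.

If $u^->u^+$, then $\Tan(P\setminus C,x^-)$ lies between the left tangent ray and the upward vertical ray. This angle is $\frac\pi2+\arctan\ell^-$. If $u^-=u^+>0$, the tangent cone lies between the two tangent rays, whose angle is $\pi+\arctan\ell^--\arctan\ell^+$. Since there is no reflex point,
\begin{equation}\label{eq:slopes}
u^->u^+\ \Longrightarrow\ \ell^-=+\infty,\qquad\qquad u^-=u^+>0\ \Longrightarrow\ \ell^-\ge\ell^+ .
\end{equation}

\medskip\noindent\emph{Step 4: the sign of the flux.} We show that $(Y^+-Y^-)\cdot p\ge0$, regarding $p$ as a horizontal vector. Replacing $p$ by $-p$, we may assume $u^-\ge u^+$, and also $u^->0$. We use that $G(\xi)\cdot\zeta\le\phi(\zeta)=G(\zeta)\cdot\zeta$ for all non-zero $\xi,\zeta$.

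Let $u^->u^+$. By \eqref{eq:slopes}, $q^-_z=0$ and $q^-\cdot e<0$ for all $e\in\mathcal E$ with $e\cdot p>0$. So $q^-=-p$, and $G(\xi)\cdot p\ge G(q^-)\cdot p$ for every $\xi$. Hence
\[
(Y^+-Y^-)\cdot p=u^+\big(G(q^+)-G(q^-)\big)\cdot p+(u^--u^+)\big(G(q_0)-G(q^-)\big)\cdot p\ge0,
\]
where the first term is absent if $u^+=0$.

Let $u^-=u^+$, so that $q^-\ne q^+$. We claim that $p=\alpha q^+-\beta q^-$ with $\alpha,\beta\ge0$. Otherwise Farkas' lemma gives a vector $v$ with $v\cdot p>0$ and $v\cdot q^+\le0\le v\cdot q^-$. Adding a small multiple of $q^--q^+$ makes all three inequalities strict. After a further perturbation and a rescaling, $v=e+\ell\omega$ with $e\in\mathcal E$ and $\ell\in\R$. Then $e\cdot p>0$ and $\ell^-<\ell<\ell^+$, which contradicts \eqref{eq:slopes}. This proves the claim, and therefore
\[
\big(G(q^+)-G(q^-)\big)\cdot p=\alpha\big(\phi(q^+)-G(q^-)\cdot q^+\big)+\beta\big(\phi(q^-)-G(q^+)\cdot q^-\big)\ge0 .
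\]

By \eqref{eq:offGamma} and \eqref{eq:onGamma}, $\Div Y$ is a non-zero non-negative measure. This is impossible, since $Y$ has compact support.
\end{proof}

\section{A Heintze--Karcher inequality for WDC sets}

In this section $C\subset M$ is a compact WDC set with $\Theta_{n-1}(C,\cdot)\ge0$, and $\Omega=\Int C$. Let $\cP$ be the set of pairs $(x,\nu)$ such that $x\in\partial C$ and some ball contained in $\Omega$ has outer normal $\nu$ at $x$. We obtain the same set if we use Euclidean balls of the chart. So $\cP$ is the Euclidean unit normal bundle of the complement of $\Omega$, with the normals reversed.

Let $\delta$ be the Euclidean distance from the complement of $\Omega$. We recall from \cite[Sections 2.4 and 3.1]{HS} that $\cP$ is countably $(\Hm^n,n)$ rectifiable, and that at $\Hm^n$ a.e.\ $(x,\nu)\in\cP$ the following holds. The tangent plane of $\cP$ is spanned by vectors $(\tau_i,\alpha_i\tau_i)$, with $\tau_i$ orthonormal and $\alpha_i\in[-\infty,\infty)$. The vector is read as $(0,\tau_i)$ if $\alpha_i=-\infty$. For all small $r>0$, the function $\delta$ is twice differentiable at $x-r\nu$. There its level set has Euclidean principal directions $\tau_i$ and curvatures $\alpha_i/(1-r\alpha_i)$ with respect to $\nu$. This value is $-1/r$ if $\alpha_i=-\infty$.

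\begin{Lemma}\label{lem:prox}
For $\Hm^n$ a.e.\ $(x,\nu)\in\cP$ we have $x\in\partial^*C$ and $\nu=\nu_C(x)$, and the tangent plane of $\cP$ is the graph of $A(x)$. Moreover, $\kappa_i(x)\le\kappa$ for all $i$ whenever a ball of curvature $\kappa$ in $\Omega$ has outer normal $\nu$ at $x$.
\end{Lemma}

\begin{proof}
The translate $\{\delta>r\}+r\nu$ lies in $\Omega$ and has $x$ on its boundary. Near $x$ it contains a smooth domain that touches at $x$, with Euclidean curvatures $1+\alpha_i/(1-r\alpha_i)$ there. If some $\alpha_i=-\infty$, the mean curvature of this domain in $M$ tends to $-\infty$ as $r\downarrow0$. This contradicts Theorem \ref{thm:barrier}. So all $\alpha_i$ are finite, and $\pi$ has positive Jacobian almost everywhere on $\cP$. In particular, the part of $\cP$ over an $\Hm^n$-null set is null.

By Lemma \ref{lem:density}, every point of $\pi(\cP)$ lies in the essential boundary of $C$. Hence $x\in\partial^*C$ and $\nu=\nu_C(x)$ almost everywhere on $\cP$. By Lemma \ref{lem:regular}, $\cP\subset R_0$ up to a null set. So the tangent planes of the two sets agree almost everywhere on $\cP$.

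Finally, let $B\subset\Omega$ be a ball with outer normal $\nu$ at $x$. Its Euclidean inner parallel set at distance $r$ lies in $\{\delta\ge r\}$ and touches at $x-r\nu$. Compare second fundamental forms there and let $r\downarrow0$. This shows that $A(x)$ is at most the shape operator of $B$, which gives the last claim.
\end{proof}

\begin{Theorem}\label{thm:HK}
Let $C\subset M$ be a compact WDC set of positive volume with $\Theta_{n-1}(C,\cdot)\ge0$. Then
\begin{equation}\label{eq:HK}
(n+1)\int_CV\,d\Hm^{n+1}\le\int_{\partial^*C}\frac{V\phi(\nu_C)}{H_1}\,d\Hm^n .
\end{equation}
If equality holds, then $\kappa_1=\dots=\kappa_n$ almost everywhere on $\partial^*C$. If in addition $H_1$ equals a constant $\kappa$ almost everywhere, then $\Int C$ is a finite union of balls of curvature $\kappa$ with disjoint closures.
\end{Theorem}

\begin{proof}
For $(x,\nu)\in\cP$, let $B(x,\nu,t)$ be the ball of curvature $1/t$ with outer normal $\nu$ at $x$. These balls increase with $t$. Let $t_*(x,\nu)$ be the largest $t$ for which this ball exists and lies in $\Omega$.

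In case (I) write $x'=x$ and $\eta'=\eta$. In case (II), let $c=\pm1$ be the curvature of $M$, and realize $M$ as
\[
\{x=(x_0,x')\in\R\times\R^{n+1}:\langle x,x\rangle=c,\ x_0>0\},\qquad\langle x,z\rangle=c\,x_0z_0+x'\cdot z' .
\]
Then $V=x_0$, and $x\mapsto x'$ is injective with Jacobian $V$. In both cases, $\int_CV$ is the Lebesgue measure of $\Omega'=\{y':y\in\Omega\}$. Put
\[
\Psi(x,\nu,t)=x'-t\eta' .
\]

We claim that for every $y\in\Omega$ there are $(x,\nu)\in\cP$ and $0<t\le t_*(x,\nu)$ with $y'=\Psi(x,\nu,t)$ and $y\in B(x,\nu,t)$. In case (I), take the largest ball in $\Omega$ centred at $y$.

In case (II), let $x$ minimize $(c-\langle z,y\rangle)/z_0$ over $z\in\partial\Omega$, and let $s>0$ be the minimum. Put $v=(y_0+cs,y')$. The set
\[
B=\{z\in M:\langle z,v\rangle>c\}=\{z\in M:(c-\langle z,y\rangle)/z_0<s\}
\]
is connected, contains $y$, and misses $\partial\Omega$. So it lies in $\Omega$ and is a geodesic ball. Since $\langle x,v\rangle=c$, we have $v=x-t\nu$, where $t>0$ and $\nu$ is the outer normal of $B$ at $x$. The curvature of $B$ is $1/t$, and $y'=v'=x'-t\nu'$. This proves the claim.

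By Lemma \ref{lem:prox}, almost everywhere on $\cP$ we have $t\kappa_i\le1$ for $t\le t_*$. The Jacobian of $\Psi$ with respect to $\mathfrak a\otimes dt$ is $V\phi(\nu)\prod_i(1-t\kappa_i)$. The area formula and the inequality of the arithmetic and geometric means give
\[
\int_CV\le\int_{\cP}V\phi(\nu)\int_0^{t_*}(1-tH_1)^n\,dt\,d\mathfrak a\le\frac1{n+1}\int_{\partial^*C}\frac{V\phi(\nu_C)}{H_1}\,d\Hm^n .
\]
This is \eqref{eq:HK}. If equality holds, then $\pi(\cP)$ covers almost all of $\partial^*C$, and $t_*=1/H_1$ almost everywhere. Since $\kappa_i\le1/t_*$, all principal curvatures are then equal.

Suppose also that $H_1=\kappa$ almost everywhere. By the claim, almost every point of $\Omega$ lies in a ball $B\subset\Omega$ of curvature $\kappa$ that touches $\partial C$. We show that $\partial B\subset\partial C$ for any such ball.

Otherwise there is a non-empty open set $O\subset\partial B$ whose closure lies in $\Omega$. For a small smooth function $v$ on $\partial B$, let $B_v$ be the domain bounded by $\{\exp_x(v(x)\eta(x)):x\in\partial B\}$. Its mean curvature is
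\[
\kappa-\mathcal Lv-bv+O(\|v\|_{C^2}^2).
\]
Here $\mathcal L$ is an elliptic operator without term of order zero. The constant $b$ is $\kappa^2$ in case (I) and $\kappa^2+c$ in case (II), so $b>0$.

Choose $v_0>0$ with $\mathcal Lv_0\ge1$ on $\partial B\setminus O$. One can take $v_0$ proportional to $e^{Kg}$, where $K$ is large and all critical points of $g$ lie in $O$. Fix a small $\epsilon>0$. Let $s$ be the least number such that $B_v\subset\Omega$ for $v=\epsilon(v_0-s)$; then $\min v_0\le s\le\max v_0$. The boundary of $B_v$ meets $\partial C$ at a point over some $x\in\partial B$. We have $v(x)\ge0$ because $B\subset\Omega$, and $x\notin O$ because $\epsilon$ is small. So the mean curvature of $B_v$ there is at most $\kappa-\epsilon+O(\epsilon^2)<\kappa$. This contradicts Theorem \ref{thm:barrier} with $\Lambda=\kappa$.

Each of these balls is therefore a component of $\Omega$. They have equal volumes and cover almost all of $\Omega$. So there are finitely many, and their union is $\Omega$. By Lemma \ref{lem:density}, no two of them are tangent.
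\end{proof}

\section{Curvature measures and soap bubbles}

\subsection{Minkowski formulae}

From now on we omit $C$ from the notation for its curvature measures.

\begin{Lemma}\label{lem:mink}
For every compact WDC set $C\subset M$ and $1\le j\le n$,
\[
\int V\,d\Theta_{n-j+1}=\int\frac{\langle X,\nu\rangle}{\phi(\nu)}\,d\Theta_{n-j},\qquad\int\frac{\langle X,\nu\rangle}{\phi(\nu)}\,d\Theta_n=(n+1)\int_CV\,d\Hm^{n+1}.
\]
\end{Lemma}

\begin{proof}
For smooth domains these are \eqref{eq:minks} and the divergence theorem. Both pass to the limit in \eqref{eq:limit}.
\end{proof}

\subsection{The soap bubble theorem for WDC sets}

\begin{Theorem}\label{thm:main}
Let $C\subset M$ be a compact WDC set of positive volume with $\Theta_{n-j}\ge0$ for $j=1,\dots,k$. Suppose that $\cC_n=\sum_{j=1}^ka_j\cC_{n-j}$ with $a_j\ge0$. Then $\Int C$ is a finite union of balls with disjoint closures. Their common curvature is the positive root $\kappa$ of $\sum_ja_j\kappa^j=1$.
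\end{Theorem}

\begin{proof}
We first lift the hypothesis to the sphere bundle. By Lemma \ref{lem:regular}, the restrictions of the measures $\Theta_{n-j}$ to $R\setminus R_0$ project to an $\Hm^n$-null set. Their restrictions to $R_0$ project to measures that are absolutely continuous with respect to $\Hm^n$. Compare these two parts of the hypothesis separately.

Since $\Theta_n$ is carried by $R_0$ and the measures are non-negative, $\Theta_{n-j}$ is carried by $R_0$ whenever $a_j>0$. Moreover, for $\Hm^n$ a.e.\ $x\in\pi(R_0)$,
\begin{equation}\label{eq:fibre}
\sum_{\nu:\,(x,\nu)\in R_0}m\,\phi(\nu)\Big(1-\sum_ja_jH_j(x,\nu)\Big)=0 .
\end{equation}
On $R_0$ we have $m>0$, and hence $H_1,\dots,H_k\ge0$. If both $\nu$ and $-\nu$ occurred in \eqref{eq:fibre}, then $H_1=0$ at both points by Lemma \ref{lem:regular}. By \eqref{eq:mac} we would have $H_1=\dots=H_k=0$, contradicting \eqref{eq:fibre}. So only one normal occurs. By Lemma \ref{lem:regular} it is $\nu_C(x)$, with $x\in\partial^*C$ and $m=1$. We conclude that
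\[
\Theta_n=\sum_ja_j\Theta_{n-j},\qquad\text{and}\qquad\sum_ja_jH_j=1\quad\text{a.e.\ on }\partial^*C .
\]

By \eqref{eq:mac}, $H_1>0$ and $\sum_ja_jH_{j-1}\ge1/H_1$ almost everywhere on $\partial^*C$. Lemma \ref{lem:mink} and the non-negativity of the measures give
\[
(n+1)\int_CV=\sum_ja_j\int\frac{\langle X,\nu\rangle}{\phi(\nu)}\,d\Theta_{n-j}=\sum_ja_j\int V\,d\Theta_{n-j+1}\ge\int_{\partial^*C}\frac{V\phi(\nu_C)}{H_1}\,d\Hm^n .
\]
Thus equality holds in \eqref{eq:HK}, and all principal curvatures agree almost everywhere. Then $\sum_ja_jH_1^j=1$, so $H_1=\kappa$ almost everywhere. The last part of Theorem \ref{thm:HK} completes the proof.
\end{proof}

\begin{Corollary}\label{cor:single}
Let $C\subset M$ be a compact WDC set of positive volume. Suppose that $\Theta_{n-j}\ge0$ for $j=1,\dots,k-1$, and that $\Theta_{n-k}=\lambda\Theta_n$ with $\lambda\in\R$. Then $\lambda>0$, and $\Int C$ is a finite union of balls of curvature $\lambda^{1/k}$ with disjoint closures.
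\end{Corollary}

\begin{proof}
Lemma \ref{lem:mink} gives $\int V\,d\Theta_{n-k+1}=\lambda(n+1)\int_CV$, so $\lambda\ge0$. If $\lambda=0$, then $\Theta_{n-k+1}=0$. Repeating the argument gives $\Theta_n=0$, which is impossible for a set of positive volume. Hence $\lambda>0$ and $\Theta_{n-k}\ge0$. Apply Theorem \ref{thm:main} with $a_k=1/\lambda$ and all other $a_j=0$.
\end{proof}

\subsection{Removable singularities}

\begin{Corollary}\label{cor:rem}
Let $C\subset M$ be a compact WDC set of positive volume, and let $Z$ be closed with $\Hm^{n-k}(Z)=0$. Suppose that $C$ is a $C^2$ domain near each point of $\partial C\setminus Z$, with $H_1,\dots,H_{k-1}\ge0$ and $H_k=\lambda$ there. Then the conclusion of Corollary \ref{cor:single} holds.
\end{Corollary}

\begin{proof}
If $k=n$, then $Z$ is empty. If $k<n$, the coarea formula \cite[Lemma 2.1]{HS} shows that $\pi$ has rank less than $n-k$ almost everywhere on $R\cap\pi^{-1}(Z)$. Up to a null set, this set therefore lies in $\bigcup_{d>k}R_d$, where $\Theta_n,\dots,\Theta_{n-k}$ vanish. Outside $Z$ the measures are the classical ones. So Corollary \ref{cor:single} applies.
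\end{proof}

\begin{Theorem}\label{thm:ex}
Let $1<k<n$. There is a compact set $C$ of positive reach in Euclidean $\R^{n+1}$ with connected interior that is not a ball and has the following property. Outside a round $(n-k)$-sphere $Z$, it is a $C^2$ domain with $H_1,\dots,H_{k-1}>0$ and $H_k=1$.
\end{Theorem}

\begin{proof}
Let $\Gamma_k$ be the component of $\{\sigma_k>0\}$ that contains $(1,\dots,1)$. We use standard properties of this cone. On $\Gamma_k$, the functions $\sigma_1,\dots,\sigma_k$ and all first partial derivatives of $\sigma_k$ are positive, and so is the sum of any $n-k+1$ entries.

Put $l=n-k$. For $(x,y)\in\R^{l+1}\times\R^k$ write $r=|x|$ and $s=|y|$. Consider a curve in the $(r,s)$-plane, parametrized by arc length, with $r'=u=\cos\theta$ and $s'=-v=-\sin\theta$. The hypersurface it generates has principal curvatures
\[
\kappa=\theta'\ \ (\text{once}),\qquad a=v/r\ \ (l\text{ times}),\qquad b=u/s\ \ (k-1\text{ times}).
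\]
In $\Gamma_k$ the equation $H_k=1$ reads $\kappa=F(a,b)$, with $F$ smooth, $F_a<0$, $F(1,1)=1$ and $F_a(1,1)=-l$.

We start the curve horizontally at $(0,s_0)$, where $s_0<1$ is close to $1$. Near $r=0$ the equation is equivalent to
\[
a(r)=r^{-l-1}\int_0^r\rho^l\big(F(a,b)+la\big)\,d\rho,\qquad b=\frac{\sqrt{1-r^2a^2}}{s},\qquad s=s_0-\int_0^r\frac{\rho a\,d\rho}{\sqrt{1-\rho^2a^2}} .
\]
On a short interval this is a contraction for continuous functions $a$ close to $1$. Its solution generates a $C^2$ hypersurface and depends continuously on $s_0$. For $s_0=1$ it is the unit circle. For $s_0<1$ we have $\kappa=a<1<b$ at $r=0$, so the hypersurface is not part of a sphere.

Continue the solution as long as $s,u,v>0$. The curvatures stay in $\Gamma_k$, and
\[
(r^lv)'=r^lu\,(\kappa+la)>0,\qquad a'=(\kappa-a)\frac ur,\qquad b'=(b-\kappa)\frac vs .
\]
We claim that $\max\{a,\kappa\}<b$ throughout. Up to a first point of failure $b$ increases, so $b>1$ at that point. There are three cases.
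\begin{itemize}
\item If $\kappa=b>a$, then $b'=0$ and $a'>0$, so $\kappa'=F_aa'<0$. Thus $b-\kappa$ is increasing, a contradiction.
\item If $a=b>\kappa$, then $a'<0<b'$, again a contradiction.
\item If $a=\kappa=b$, the equation forces $b=1$, which is false.
\end{itemize}
This proves the claim. It follows that $u=bs\ge s$ and $-la<\kappa<b\le1/s$. Since $r^lv$ increases, the solution continues as long as $s>0$.

For $s_0$ close to $1$, the curve passes near $(1,0)$ with $v$ near $1$. After that, $v$ is bounded below while $r\le2$, again because $r^lv$ increases. So the curve reaches $s=0$ at some $r_*<2$, with $v$ bounded below near that point.

Let $C$ be the compact region enclosed by the hypersurface, and let $Z=\{r=r_*,\ s=0\}$. It remains to check that $C$ has positive reach near $Z$. There $C=\{|x|\le g(|y|)\}$, where $g'=-u/v$ is bounded and non-positive, and $g''=-\kappa/v^3$ is bounded above. So $|x|-g(|y|)$ is semiconvex near $Z$, and its gradient in $x$ has length one. By Bangert's criterion \cite{Ba}, $C$ has positive reach.
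\end{proof}

\end{document}
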